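\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathbb{U}}

\title[A characterisation of short cycle dependence]
{On products of conjugacy classes:\\ a characterisation of short cycle dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray and Rattan proved that the number of ways to factor a permutation into a full
cycle and a permutation with an $(n-a)$-cycle depends only on its sign and its cycles of
length less than $a$. We remove the assumption that one factor is a full cycle, and we
prove a converse. For fixed $d$ and large $n$, we find all pairs of conjugacy classes
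whose product depends only on the sign and the cycles of length at most $d$, apart from
degenerate pairs whose products have boundedly many points in longer cycles. We also
classify the pairs whose product is a polynomial of weighted degree at most $D$ in the
cycle counts, in a range of $n$ that is optimal up to a constant factor. When one factor
is a full cycle, we obtain the exact range. Finally, we correct and prove a conjecture
of F\'eray and Rattan on separation probabilities.
\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. For a partition $\lambda\vdash n$, let $\ell(\lambda)$ be its
number of parts, $m_i(\lambda)$ its number of parts equal to $i$, and $\lambda'$ its
conjugate. The permutations of cycle type $\lambda$ form a conjugacy class $C_\lambda$
of $\Sym{n}$. We write $\eps(\lambda)$ for their sign and put
$z_\lambda=n!/|C_\lambda|$.

The \emph{connection coefficient} $c^\lambda_{\mu,\nu}$ counts the pairs
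$(\alpha,\beta)\in C_\mu\times C_\nu$ whose product is a given element of $C_\lambda$.
It vanishes unless $\eps(\lambda)=\eps(\mu)\eps(\nu)$, in which case we call $\lambda$
\emph{admissible}. We say that the pair $(\mu,\nu)$ is \emph{$d$-dependent} if, for
admissible $\lambda$, the number $c^\lambda_{\mu,\nu}$ depends only on
$m_1(\lambda),\dots,m_d(\lambda)$. Give the variable $m_i$ weight $i$. The
\emph{degree} of the pair is the least weighted degree of a polynomial in
$m_1,m_2,\dots$ that agrees with $c^\lambda_{\mu,\nu}$ on all admissible $\lambda$.

Most explicit results on connection coefficients, such as the formula of Goupil and
Schaeffer \cite{GS}, concern the case where one class consists of full cycles. Boccara
\cite{Boc}, who also treated two cycles of arbitrary lengths, showed that
$c^\lambda_{(n-1,1),(n)}=2(n-2)!$ for every odd $\lambda$; see \cite{CMS} for a
bijective proof. Thus this pair has degree $0$. Velmurugan \cite{Vel} showed that, for
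$n>6$, no other pair does. F\'eray and Rattan \cite[Theorem 1.1]{FR} extended Boccara's
result: if $\rho\vdash a\ge1$, then $c^\lambda_{(n-a)\cup\rho,(n)}$ is given, for
admissible $\lambda$, by a polynomial in $m_1,\dots,m_{a-1}$.

It is natural to ask which pairs behave in this way. Our main result is the following
answer.

\begin{theorem}\label{ThmMain}
For every $d\ge1$ there is an integer $n_0(d)$ with the following property. Let
$n\ge n_0(d)$ and let $\mu,\nu\vdash n$ with $\mu_1\le\nu_1$. Assume that some
permutation in $C_\mu C_\nu$ has at least $4d+4$ points in cycles longer than $d$. Then
$(\mu,\nu)$ is $d$-dependent if and only if
\[ n-d\le\mu_1<\nu_1\qquad\text{or}\qquad(\mu_1,\nu_1)=(n-d-1,n). \]
\end{theorem}

Some assumption on $C_\mu C_\nu$ is needed, since a pair whose products have no cycle
longer than $d$ is trivially $d$-dependent. Ours holds, for instance, whenever
$\ell(\mu)+\ell(\nu)\le n+3$ (see Lemma \ref{LemEKS}).

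The ``if'' part comes from a formula whose case $b=0$ is the theorem of F\'eray and
Rattan.

\begin{theorem}\label{ThmFormula}
Let $0\le b<a$, $\rho\vdash a$ and $\tau\vdash b$. There is an explicit polynomial
$Z_{\rho,\tau}$ such that, for all $n>a+b$ and $\lambda\vdash n$, with
$\mu=(n-a)\cup\rho$ and $\nu=(n-b)\cup\tau$,
\[ c^\lambda_{\mu,\nu}=\big(1+\eps(\lambda)\eps(\mu)\eps(\nu)\big)\,
\frac{(n-a-b-1)!}{z_\mu z_\nu}\,
Z_{\rho,\tau}\big(n,m_1(\lambda),\dots,m_a(\lambda)\big). \]
For each such $n$, its weighted degree in the $m_i$ is exactly $a+b-1$. The last
variable that it involves is $m_a$ if $b\ge1$, and $m_{a-1}$ if $b=0$ and $a\ge2$.
\end{theorem}

The ``only if'' part rests on a classification by degree, which needs no assumption on
the classes.

\begin{theorem}\label{ThmDegree}
Let $D\ge0$ and $n\ge6000(D+1)$. A pair $(\mu,\nu)$ of partitions of $n$ has degree at
most $D$ if and only if $\mu_1\ne\nu_1$ and $\mu_1+\nu_1\ge2n-D-1$.
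\end{theorem}

The case $D=0$ is Velmurugan's theorem, which he proved in a larger range. In the
original setting of \cite{FR}, we can say exactly when the converse holds.

\begin{theorem}\label{ThmFull}
Let $d\ge1$, $n\ge4d+2$ and $\mu\vdash n$. The pair $(\mu,(n))$ is $d$-dependent if and
only if $n-d-1\le\mu_1\le n-1$. This is false for $n=4d+1$: the pair
$((2d,d,d,1),(n))$ is $d$-dependent and has degree $d$.
\end{theorem}

The last example also shows that the constant $6000$ in Theorem \ref{ThmDegree} cannot
be replaced by a number smaller than $4$. We do not know the best constant. Nor do we
know whether $n_0(d)$ can be taken linear in $d$; our proof gives a value that is more
than exponential. We do not classify the degenerate pairs set aside in Theorem
\ref{ThmMain}.

We also consider the separation probabilities of Bernardi, Du, Morales and Stanley
\cite{BDMS}; see \cite{Chen,Des} for later work. Let $I=(i_1,\dots,i_k)$ be a
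composition of $m\le n$, and fix disjoint subsets of $\{1,\dots,n\}$ of sizes
$i_1,\dots,i_k$. A permutation is \emph{$I$-separated} if none of its cycles meets two
of these subsets. Let $\sigma^I_{\mu,\nu}$ be the probability that the product of
independent uniform elements of $C_\mu$ and $C_\nu$ is $I$-separated.

\begin{theorem}\label{ThmSep}
Let $0\le a<n$ and $\mu,\nu\vdash n$, where $\mu$ has a part $n-a$. Then
$\sigma^I_{\mu,\nu}/\prod_j i_j!$ depends on $I$ only through $m$, $k$ and
$m_1(I),\dots,m_a(I)$.
\end{theorem}

The case $a=0$ is in \cite{BDMS}. For $\mu=(n-a,1^a)$, the statement was conjectured in
\cite[Section 6.3]{FR} with $m_{a-1}(I)$ as the last multiplicity. We shall see that
$m_a(I)$ cannot be omitted.

A word on methods. The proof of Theorem \ref{ThmFormula} extends the character argument
of \cite{FR}. Pairs of classes on which few characters are simultaneously nonzero are
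also a familiar tool for finite simple groups; see \cite{LST}. The converse statements
are our main contribution. They use a known operator on symmetric functions \cite{OP},
together with an idea from the study of cyclotomic points on curves \cite{BS}, namely to
compare a polynomial $F(t,X)$ with $F(t^r,X^r)$.

\medskip
\emph{Outline of the paper.} Theorems \ref{ThmFormula}, \ref{ThmFull} and
\ref{ThmDegree} are proved in Sections \ref{SectChar}, \ref{SectFull} and
\ref{SectDegree}, respectively. In Section \ref{SectDep} we show that dependence on
short cycles forces a small degree, and deduce Theorem \ref{ThmMain}. Section
\ref{SectSep} treats separation probabilities.

\section{Characters and two long cycles}\label{SectChar}

\subsection{Character values and connection coefficients}

We use the notation of \cite[Chapter I]{Mac} for symmetric functions and write
$\dim\theta=\chi^\theta(1^n)$. Put $G(\theta)=\chi^\theta(\mu)\chi^\theta(\nu)$.
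Frobenius's formula reads
\begin{equation}\label{EqFrob}
f(\lambda):=\frac{z_\mu z_\nu}{n!}\,c^\lambda_{\mu,\nu}
=\sum_{\theta\vdash n}\frac{G(\theta)}{\dim\theta}\,\chi^\theta(\lambda).
\end{equation}

For any integer $r$, let $s_{(r,\kappa)}$ be given by the Jacobi--Trudi determinant.
Expansion along its first row gives
\begin{equation}\label{EqJT}
s_{(r,\kappa)}=\sum_{i\ge0}(-1)^ih_{r+i}\,s_{\kappa/(1^i)}.
\end{equation}
The classical \emph{character polynomials} $X_\kappa(m_1,m_2,\dots)$ are defined by
\[ \sum_\kappa X_\kappa s_\kappa=\prod_{i\ge1}(1+p_i)^{m_i}\cdot\sum_{i\ge0}(-1)^ie_i. \]
We write $X_\kappa(\lambda)$ for the value at $m_i=m_i(\lambda)$. By \eqref{EqJT},
\begin{equation}\label{EqX}
X_\kappa(\lambda)=\langle s_{(|\lambda|-|\kappa|,\kappa)},p_\lambda\rangle
\quad\text{for every partition }\lambda.
\end{equation}
Put $\binom{\lambda}{\eta}=\prod_i\binom{m_i(\lambda)}{m_i(\eta)}$. The
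$\binom{\cdot}{\eta}$ with $|\eta|\le D$ form a basis of the polynomials of weighted
degree at most $D$, and hence so do the $X_\kappa$ with $|\kappa|\le D$. Let $\Delta_k$
be the forward difference in $m_k$. The definition and the Murnaghan--Nakayama rule give
\begin{equation}\label{EqDelta}
\Delta_kX_\kappa=\sum\pm X_{\bar\kappa},
\end{equation}
summed over the $\bar\kappa$ obtained from $\kappa$ by removing a ribbon of size $k$.

The \emph{level} of $\theta\vdash n$ is $n-\max(\theta_1,\theta_1')$.

\begin{lemma}\label{LemLevel}
The degree of $(\mu,\nu)$ is the largest level of a partition $\theta$ with
$G(\theta)\ne0$.
\end{lemma}

\begin{proof}
As a class function on $\Sym n$, $\binom{\cdot}{\eta}$ has Frobenius characteristic
$p_\eta h_{n-|\eta|}/z_\eta$. By Pieri's rule and \eqref{EqX}, the polynomials of
weighted degree at most $D$ therefore span the same space of class functions as the
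$\chi^\theta$ with $\theta_1\ge n-D$. If $f$ agrees with such a polynomial $Z$ on
admissible partitions, then $f=\frac12(1+\eps(\mu)\eps(\nu)\eps)Z$ involves only
characters of level at most $D$, because $\eps\chi^\theta=\chi^{\theta'}$. The converse
holds because $\eps$ is constant on admissible partitions.
\end{proof}

\subsection{Lemmas on hooks}

\begin{lemma}\label{LemTwoHooks}
If the hook lengths of two distinct cells of $\theta\vdash n$ have sum greater than $n$,
then both cells lie in the first row or both lie in the first column.
\end{lemma}

\begin{proof}
Suppose that the cells are $(i,j)$ and $(i',j')$ with $i<i'$ and $j\ne j'$. If $j<j'$,
their hooks are disjoint. If $j>j'$, the hooks share at most one cell and both miss
$(i,j')$. In either case the sum is at most $n$. If the cells are $(i,j)$ and $(i,j')$
with $i\ge2$ and $j<j'$, the hook of $(i-1,j)$ is longer than that of $(i,j)$ and
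disjoint from that of $(i,j')$, so the sum is again at most $n$. Columns are treated
symmetrically.
\end{proof}

For a partition $\kappa$, define the increasing sequence
$N_j=N_j(\kappa)=|\kappa|-\kappa_j'+j-1$, for $j\ge1$. It contains every integer that is
at least $|\kappa|+\kappa_1$. If $\kappa[n]=(n-|\kappa|,\kappa)$ is a partition, its
first-row hook lengths are the positive numbers among the $n-N_j$. For $0\le b<a$, let
$\mathcal K$ be the set of $\kappa$ whose sequence contains both $a$ and $b$. Put
$\kappa^*=(2^b,1^{a-b-1})$.

\begin{lemma}\label{LemK}
Let $\kappa\in\mathcal K$. Then $|\kappa|+\kappa_1\le a+b+1$ and $|\kappa|\le a+b-1$,
the latter with equality only for $\kappa=\kappa^*$. The hook lengths of $\kappa$ are at
most $a$, and at most $a-1$ if $b=0$. Moreover $\kappa^*\in\mathcal K$, and
$X_{\kappa^*}(\rho)X_{\kappa^*}(\tau)=\pm1$ for all $\rho\vdash a$ and $\tau\vdash b$.
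\end{lemma}

\begin{proof}
We have $b\ge N_1$ and $a\ge N_2$, so
\[ a+b\ge2|\kappa|-\kappa_1'-\kappa_2'+1\ge|\kappa|+1+\max(\kappa_1-2,0). \]
This gives both inequalities. If $|\kappa|=a+b-1$, then $N_1=b$, $N_2=a$ and
$\kappa_1\le2$, so that $\kappa=\kappa^*$.

If $\kappa_1\ge2$, the largest hook length is $\kappa_1+\kappa_1'-1\le N_2\le a$. If
$\kappa_1\le1$, which is forced when $b=0$, all hook lengths are at most
$|\kappa|=N_2-1\le a-1$.

Finally, $\kappa^*$ has $N_1=b$ and $N_2=a$, and straightening gives
$s_{(a-|\kappa^*|,\kappa^*)}=\pm e_a$ and $s_{(b-|\kappa^*|,\kappa^*)}=\pm e_b$. The last
claim follows from \eqref{EqX}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmFormula}}

In \eqref{EqFrob}, apply the Murnaghan--Nakayama rule to the part $n-a$ of $\mu$ and to
the part $n-b$ of $\nu$. We get a sum over partitions $\theta$ with two marked cells, of
hook lengths $n-a$ and $n-b$. The cells are distinct, and $(n-a)+(n-b)>n$. By Lemma
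\ref{LemTwoHooks}, they lie either in the first row or in the first column. Conjugation
exchanges these two kinds of terms and multiplies each by
$\eps(\lambda)\eps(\mu)\eps(\nu)$.

The terms of the first kind have $\theta=\kappa[n]$ with $\kappa\in\mathcal K$. Each
$\kappa\in\mathcal K$ occurs once, since $|\kappa|+\kappa_1\le n$. Removing the ribbon of
the first marked cell gives, with its sign, $s_{(a-|\kappa|,\kappa)}$, and similarly for
the second. So the term is
$X_\kappa(\rho)X_\kappa(\tau)X_\kappa(\lambda)/\dim\theta$.

Let $\Pi_\kappa$ be the product of the hook lengths of $\kappa$. Every integer greater
than $a+b$ is one of the $N_j$, so the hook length formula gives
$n!/\dim\theta=\Pi_\kappa\,(n-a-b-1)!\prod_{N_j\le a+b}(n-N_j)$. The formula of the
theorem therefore holds with
\begin{equation}\label{EqZ}
Z_{\rho,\tau}=\sum_{\kappa\in\mathcal K}X_\kappa(\rho)X_\kappa(\tau)\,\Pi_\kappa
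\prod_{j:\,N_j(\kappa)\le a+b}\big(n-N_j(\kappa)\big)\cdot X_\kappa(m_1,m_2,\dots).
\end{equation}

Put $k=a$ if $b\ge1$, and $k=a-1$ if $b=0$. By \eqref{EqDelta} and Lemma \ref{LemK}, no
$m_i$ with $i>k$ appears in \eqref{EqZ}. The largest partition in the sum is $\kappa^*$,
and its coefficient is nonzero, so the weighted degree is $a+b-1$. If $k\ge1$, then
$\kappa^*$ has exactly one hook of length $k$. Hence
$\Delta_kZ_{\rho,\tau}\ne0$ by \eqref{EqDelta}.\qed

\subsection{Small values}

For $(a,b)=(1,0)$ we have $\mathcal K=\{\varnothing\}$, and we recover Boccara's value
$2(n-2)!$. For $(a,b)=(2,1)$ we have $\mathcal K=\{\varnothing,(2)\}$. For
$\rho\vdash2$, $n\ge5$ and admissible $\lambda$, this gives
\[ c^\lambda_{(n-2)\cup\rho,\,(n-1,1)}
=(n-4)!\,\Big(n(n-3)+\eps(\rho)\big(m_1(m_1-3)+2m_2\big)\Big). \]

\subsection{The degree for two long cycles}

\begin{lemma}\label{LemExactDegree}
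Let $\mu_1=n-a$ and $\nu_1=n-b$, with $b\le a$ and $n\ge3a+2$. The degree of $(\mu,\nu)$
is $a+b-1$ if $b<a$, and at least $n/2-1$ if $b=a$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemTwoHooks}, a partition of $n$ has at most one hook of any given length
greater than $n/2$. If $b<a$, it follows that $G(\kappa^*[n])=\pm1$. This partition has
level $a+b-1$, and we conclude by Lemma \ref{LemLevel} and Theorem \ref{ThmFormula}.

If $b=a$, put $x=\lceil(n-a)/2\rceil$ and $\theta=(x,a+1,1^{n-a-x-1})$. Its largest hook
has length $n-a$, and removing the corresponding ribbon leaves $(a)$. So $G(\theta)=1$,
and $\theta$ has level at least $n/2-1$.
\end{proof}

\section{Products with a full cycle}\label{SectFull}

In this section $\nu=(n)$, so only the hook characters $\chi^i=\chi^{(n-i,1^i)}$
contribute to \eqref{EqFrob}. They have the well-known generating function
\[ P_\lambda(t):=\sum_{i=0}^{n-1}(-1)^i\chi^i(\lambda)t^i
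=\frac{\prod_j(1-t^{\lambda_j})}{1-t}. \]
Thus $f(\lambda)=\sum_i\phi_i\,[t^i]P_\lambda$, where
$\phi_i=\chi^i(\mu)/\binom{n-1}{i}$ satisfies $\phi_{n-1-i}=\eps(\mu)\phi_i$.

\begin{lemma}\label{LemGap}
If $d\ge1$, $n\ge3d+3$ and $(\mu,(n))$ is $d$-dependent, then $P_\mu$ has no term $t^i$
with $d<i<n-1-d$.
\end{lemma}

\begin{proof}
If $\mu$ is odd, the partitions with two parts are admissible, and
$f(j,n-j)=2\sum_{i<j}\phi_i$. This is constant for $d<j<n-d$, which gives the claim.

If $\mu$ is even, the partitions with one or three parts are admissible. We have
$f(j,n-1-j,1)=2\phi_0-2\phi_j$, so $\phi_j$ takes a constant value $\phi$ for
$d<j<n-1-d$. Choose $\lambda$ with three parts, all greater than $d$. Then
\[ P_\lambda-P_{(n)}=\sum_{j=1}^3\frac{t^{n-\lambda_j}-t^{\lambda_j}}{1-t} \]
has all its exponents in that range and takes the value $-n$ at $t=1$. Hence
$0=f(\lambda)-f((n))=-n\phi$.
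\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFull}]
The ``if'' part follows from Theorem \ref{ThmFormula}. Conversely, let the pair be
$d$-dependent. Then $P_\mu$ has the nonempty gap of Lemma \ref{LemGap}, so $\mu\ne(n)$.

Let $q$ be the largest power of $2$ dividing all parts of $\mu$, and put $P=P_{\mu/q}$,
of degree $m=n/q-1$. Then $P_\mu(t)=(1+t+\dots+t^{q-1})P(t^q)$. Let $e$ be the largest
exponent of $P$ that is at most $m/2$. The exponents $qe,\dots,qe+q-1$ all occur in
$P_\mu$, so $qe+q-1\le d$. Since $n\ge4d+2$, this implies $m>4e$. By the symmetry of
$P$, we can write
\[ P=A+t^LC,\qquad L=m-e,\quad\deg A,\deg C\le e,\quad A(0)C(0)\ne0. \]

As $\mu/q$ has an odd part, $P(t)$ divides $P(t^2)$. Since $t^LC\equiv-A$ modulo $P$, it
follows that $P$ divides $A(t^2)C(t)^2+A(t)^2C(t^2)$. This polynomial has degree at most
$4e<m$, so it is zero. Thus $x=-A/C$ satisfies $x(t)^2=x(t^2)$ and $x(0)\ne0$. Comparing
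power series coefficients gives $x=1$.

So $1-t^{qL}$ divides $P_\mu$. Evaluating at a primitive $qL$-th root of unity shows
that $qL$ divides a part of $\mu$. Hence $\mu_1\ge qL=n-q-qe\ge n-d-1$.

For $\mu=(2d,d,d,1)$ we have $P_\mu=1-2t^d+2t^{3d}-t^{4d}$. By Lemma \ref{LemLevel} the
pair has degree $d$, and so it is $d$-dependent.
\end{proof}

\section{Pairs of small degree}\label{SectDegree}

For a general pair, we replace $P_\mu$ by a polynomial that involves both classes. When
the degree is small, this polynomial has two long gaps.

\subsection{A product formula}

Let $\mu$ and $\nu$ be partitions, possibly of different sizes. For $k\ge1$, let
$r\le r'$ be the numbers $m_k(\mu)$ and $m_k(\nu)$ in increasing order, and put
$w_k=k(r+r')$. Define
\[ \psi_k(u)=\sum_{j=0}^r\binom rj\binom{r'}j\,j!\,k^ju^j(1-u)^{r+r'-2j},
\qquad\Psi_{\mu,\nu}(t)=\prod_{k\ge1}\psi_k(t^k). \]
The polynomial $\Psi=\Psi_{\mu,\nu}$ has degree $W=|\mu|+|\nu|=\sum_kw_k$ and constant
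term $1$, and $t^W\Psi(1/t)=\pm\Psi(t)$. For an integer $\delta\ge1$, we call $\Psi$
\emph{$\delta$-lacunary} if each of its exponents is within $\delta$ of $0$, $W/2$ or
$W$.

\begin{lemma}\label{LemOnePoint}
Put $E_\theta(t)=t^{\ell(\theta)}+(1-t)\sum_{i\le\ell(\theta)}t^{i-1-\theta_i}$. For
$\mu,\nu\vdash n$,
\[ \Psi_{\mu,\nu}(t)=t^n\sum_{\theta\vdash n}G(\theta)E_\theta(t). \]
In particular, if $(\mu,\nu)$ has degree at most $D$, then $\Psi_{\mu,\nu}$ is
$(D+1)$-lacunary.
\end{lemma}

\begin{proof}
We use the Schur case of Macdonald's operator \cite[Chapter VI]{Mac}, which is
essentially the operator $\mathcal E_0$ of \cite{OP}. For a symmetric function $g$ of
degree $n$, let $Tg$ be the constant term in $z$ of
\[ \exp\Big(\sum_k(1-t^k)\frac{p_kz^k}{k}\Big)\cdot
g\big|_{p_k\mapsto p_k+(t^{-k}-1)z^{-k}}. \]
In $N\ge n$ variables, the exponential is $\prod_j(1-tx_jz)/(1-x_jz)$. Taking residues
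at $z=\infty$ and $z=1/x_i$ gives
\[ Tg=t^Ng+(1-t)\sum_i\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}\;
g(x_1,\dots,x_i/t,\dots,x_N). \]
Writing $s_\theta$ as a ratio of alternants, we obtain $Ts_\theta=E_\theta s_\theta$.
Hence $\langle Tp_\mu,p_\nu\rangle=\sum_\theta G(\theta)E_\theta$.

On the other hand, multiplication by the exponential is adjoint to the substitution
$p_k\mapsto p_k+(1-t^k)z^k$. So $\langle Tp_\mu,p_\nu\rangle$ is the constant term of
\[ \prod_k\Big\langle\big(p_k+(t^{-k}-1)z^{-k}\big)^{m_k(\mu)},\
\big(p_k+(1-t^k)z^k\big)^{m_k(\nu)}\Big\rangle. \]
Since $\langle p_k^i,p_k^j\rangle=\delta_{ij}\,j!\,k^j$ and $|\mu|=|\nu|$, this product
does not involve $z$ and equals $t^{-n}\Psi_{\mu,\nu}$.

If $\theta_1\ge n-D$, each exponent of $t^nE_\theta$ is within $D+1$ of $0$ or $n$. Also
$E_\theta=1+(t-2+t^{-1})\sum_{(i,j)\in\theta}t^{i-j}$, so that
$E_{\theta'}(t)=E_\theta(1/t)$. The last claim now follows from Lemma \ref{LemLevel}.
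\end{proof}

\subsection{Lemmas on the factors}

Comparison with the Laguerre polynomial
$r!\,L_r^{(r'-r)}(x)=\sum_j\binom rj\binom{r'}j\,j!\,(-x)^{r-j}$, whose roots
$x_1,\dots,x_r$ are real and positive, gives
\begin{equation}\label{EqLag}
\psi_k(u)=(1-u)^{r'-r}\prod_{i=1}^r\big((1-u)^2+kx_iu\big).
\end{equation}
The roots of the $i$-th quadratic factor are negative if $kx_i\ge4$, and have modulus
$1$ otherwise. From the coefficients of the Laguerre polynomial we read off
\begin{equation}\label{EqMoments}
\sum_ix_i=rr',\qquad\sum_ix_i^2=rr'(r+r'-1),\qquad\sum_i\frac1{x_i}=\frac{r}{r'-r+1}\le r.
\end{equation}

\begin{lemma}\label{LemBinomial}
Let $c\in\mathbb C^*$ and $N^2>2\pi^2W$. If $t^N-c$ divides $\Psi$, then $\mu\cup\nu$ has
a part of size at least $N$.
\end{lemma}

\begin{proof}
If $|c|\ne1$, choose a root $\zeta$ of $t^N-c$ with $|\arg\zeta|\le\pi/N$. For some part
$k$, the number $\zeta^k$ is a root of $\psi_k$. It is not of modulus $1$, so it is
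negative, and $k\ge N$.

If $|c|=1$, choose $\zeta$ with $0<|\arg\zeta|\le2\pi/N$, and let $u=\zeta^k$ be a root
of $\psi_k$. If $u=1$, then $k\ge N$. Otherwise \eqref{EqLag} and \eqref{EqMoments}
give $k/r\le kx_i=|1-u|^2\le(2\pi k/N)^2$ for some $i$. Then
$N^2\le4\pi^2kr\le2\pi^2W$, a contradiction.
\end{proof}

\begin{lemma}\label{LemDescartes}
If $\Psi$ is $\delta$-lacunary, then $w_k\le16\delta+24k$ for every $k$.
\end{lemma}

\begin{proof}
We claim that $\psi_k$ has at least $r'-8$ real roots, counted with multiplicity. We may
assume that $r\ge1$ and $r'>8$. Let $s$ be the number of $i$ with $x_i\ge4$. By
\eqref{EqMoments} and the Cauchy--Schwarz inequality,
\[ r(r'-4)\le\sum_{x_i\ge4}x_i\le r'\sqrt{2rs}. \]
So $2s\ge r(1-4/r')^2\ge r-8$, and the claim follows from \eqref{EqLag}.

Now $\psi_k(u)$ divides $\sum_j([t^{kj}]\Psi)\,u^j$, a nonzero polynomial with at most
$4\delta/k+3$ terms. By Descartes' rule of signs, this polynomial has at most
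$8\delta/k+4$ nonzero real roots. Hence $r'\le8\delta/k+12$.
\end{proof}

\begin{lemma}\label{LemModP}
Let $\Phi_e$ denote the $e$-th cyclotomic polynomial. Modulo $2$, we have
$\psi_k=(1-u)^{r+r'}$ if $krr'$ is even, and $\psi_k=(1-u)^{r+r'-2}\Phi_3$ otherwise.
Modulo $3$, $\psi_k$ is a power of $1-u$ times one of $1$, $\Phi_2^2$, $\Phi_4$,
$\Phi_5$, $\Phi_8$. In both cases, $\Psi(t)$ divides $\Psi(t^7)$.
\end{lemma}

\begin{proof}
Modulo $p$, only the terms with $j<p$ survive. This settles $p=2$. For $p=3$, the term
$j=2$ survives only if $r\equiv r'\equiv2$ and $k\not\equiv0$. The extra factor is then
$(1-u)^4+ku(1-u)^2+2u^2$, which is $\Phi_8$ for $k\equiv1$ and $\Phi_5$ for $k\equiv2$.
In the other cases $\psi_k$ is a power of $1-u$, possibly times $(1-u)^2\pm u$, which is
$\Phi_2^2$ or $\Phi_4$. Finally, $\Phi_e(u)$ divides $\Phi_e(u^7)$ when $7\nmid e$.
\end{proof}

\subsection{Polynomials with two gaps}

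Throughout this subsection, $\Psi$ is $\delta$-lacunary and $W\ge6000\delta$. Put
$L=\lceil W/2\rceil-\delta$, and write
\[ \Psi(t)=F(t,t^L),\qquad F(t,X)=A(t)+B(t)X+C(t)X^2, \]
where $\deg A\le\delta$ and $\deg B,\deg C\le2\delta$.

\begin{lemma}\label{LemFactor}
Let $p\in\{2,3\}$. Over $\overline{\mathbb F}_p$, the polynomial $\Psi$ is the product
of $A$ and one or two binomials $1-c_jt^{M_j}$, with $c_j\ne0$ and $M_j\ge L$.
\end{lemma}

\begin{proof}
Note that $A$ and $C$ remain nonzero modulo $p$. Division with respect to $X$ gives
\[ C^{13}F(t^7,X^7)=Q(t,X)F(t,X)+R_0(t)+R_1(t)X, \]
with polynomials $Q,R_0,R_1$ and $\deg R_i\le14\delta+13\cdot2\delta=40\delta$. By Lemma
\ref{LemModP}, $\Psi$ divides $R_0+R_1t^L$. This polynomial has degree less than $W$,
and $\deg R_0<L$. So $R_0=R_1=0$.

The field of Hahn series over $\overline{\mathbb F}_p$ with rational exponents is
algebraically closed \cite{ML}. Let $y_1,y_2$ be the roots of $F(t,\cdot)$ in it; they
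are nonzero. We have just shown that each $y_i(t)^7$ equals some $y_j(t^7)$. For a
nonzero series $y$, let $\operatorname{gap}(y)$ be the difference between its two
smallest exponents, or $\infty$ if $y$ is a monomial. Since $p\ne7$, we have
$\operatorname{gap}(y^7)=\operatorname{gap}(y)$, whereas
$\operatorname{gap}(y(t^7))=7\operatorname{gap}(y)$. The smaller of the gaps of $y_1$
and $y_2$ therefore cannot be finite, and both roots are monomials.

Hence $\Psi=A(1-c_1t^{M_1})(1-c_2t^{M_2})$ with rational $M_1,M_2$, and
$t^LB=-A(c_1t^{M_1}+c_2t^{M_2})$. If $B\ne0$, this shows that $M_1$ and $M_2$ are
integers and are at least $L$. If $B=0$, the two factors combine into one binomial, of
degree at least $W-\delta$.
\end{proof}

\begin{lemma}\label{LemLargePart}
The largest part $K$ of $\mu\cup\nu$ is greater than $6\delta$.
\end{lemma}

\begin{proof}
For odd $g$, put $w(g)=\sum_{i\ge0}w_{2^ig}$. We show modulo $2$ that some $w(g)$ is
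large, and modulo $3$ that none is. For $p\nmid h$, let $\UU_h$ be the group of $h$-th
roots of unity in $\overline{\mathbb F}_p$. In Lemma \ref{LemFactor}, the roots of the
$j$-th binomial form a coset $Y_j$ of $\UU_{n_j}$, where $n_j$ is the largest divisor of
$M_j$ prime to $p$. Each root has multiplicity $M_j/n_j$. Cosets of $\UU_h$ and
$\UU_{n_j}$ have at most $\gcd(h,n_j)$ common elements.

\smallskip
\emph{Reduction modulo $2$.} By Lemma \ref{LemModP}, $\Psi$ is a product of factors
$t^h-u$ with $h$ odd and $u^3=1$. The factors with a given $h$ have total degree $w(h)$,
and a factor with $u\ne1$ occurs at most once. Number the binomials so that $n_1$ is the
largest of the $n_j$.

A factor with $h>n_1$ has at most $h/3$ roots in each $Y_j$, so at least $h/3$ of its
roots lie outside $\bigcup_jY_j$. With multiplicity, $\Psi$ has at most $\delta$ such
roots. So there are at most $3\delta/n_1$ factors with $h>n_1$.

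A generator of a quotient of a finite cyclic group lifts to a generator. Hence some
$\zeta\in Y_1$ has order divisible by $n_1$. At least $M_1/n_1$ factors vanish at
$\zeta$. Each of them has $n_1\mid3h$, and $n_1\mid h$ if $u=1$. In particular
$n_1\le3K$. Moreover, at most one of them has $h<n_1$, since this forces $h=n_1/3$ and
$u=\zeta^h\ne1$. For $g=n_1$ we conclude that
\begin{equation}\label{EqLower}
w(g)\ge M_1-3\delta-n_1\ge W/2-4\delta-3K.
\end{equation}

\smallskip
\emph{Reduction modulo $3$.} Keep this $g$, and let $M_j$, $n_j$ and $Y_j$ now refer to
$p=3$. Let $g'$ be the largest divisor of $g$ prime to $3$, and put $U_i=\UU_{2^ig'}$.
For $k=2^ig$, Lemma \ref{LemModP} shows that $\psi_k(t^k)$ is divisible by a power of
$1-t^k$ of degree $\tilde w_i\ge w_k-4k$. The roots of this power are the elements of
$U_i$, with equal multiplicities.

Let $v_j$ be the $2$-adic valuation of $n_j$, and put
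\[ S=\bigcup_j\,\big(Y_j\setminus U_{v_j-3}\big), \]
where $U_i=\varnothing$ for $i<0$. Since $|Y_j\cap U_{v_j-3}|\le n_j/8$, the polynomial
$\Psi$ has at most $\delta+W/8$ roots outside $S$, with multiplicity.

If $i\le v_j-3$, then $U_i$ does not meet $Y_j\setminus U_{v_j-3}$. If $i\ge v_j+2$,
then $|U_i\cap Y_j|\le|U_i|/4$. So, except for at most eight values of $i$, at least
half of $U_i$ lies outside $S$. The sum of $\tilde w_i$ over the remaining $i$ is
therefore at most $2\delta+W/4$. The sum of $4k$ over the $k=2^ig\le K$ is at most $8K$.
Applying Lemma \ref{LemDescartes} to the exceptional $i$, we get
\begin{equation}\label{EqUpper}
w(g)\le W/4+2\delta+8K+8(16\delta+24K).
\end{equation}

Together, \eqref{EqLower} and \eqref{EqUpper} give $W\le536\delta+812K$. If
$K\le6\delta$, then $W\le5408\delta$, contrary to our assumption.
\end{proof}

\begin{proposition}\label{PropGiant}
The largest part of $\mu\cup\nu$ is at least $W/2-3\delta$. If $B=0$, it is at least
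$W-4\delta$.
\end{proposition}

\begin{proof}
We return to complex coefficients. Let $u$ be a root of $\psi_K$, so that $\Psi\equiv0$
modulo $t^K-u$. Recall that $K>6\delta$.

Suppose that $B\ne0$. Modulo $t^K-u$, a term of $t^LB$ must cancel against a term of $A$
or of $t^{2L}C$. So $L=sK+e$ with $|e|\le2\delta$. The Laurent polynomial $F(t,u^st^e)$
is then zero modulo $t^K-u$, and its exponents lie in an interval of length $6\delta<K$.
Hence it is zero. It follows that $t^{sK}-u^s$ divides $\Psi$, where
$sK\ge L-2\delta\ge W/2-3\delta$.

If $B=0$, the same argument applied to $A+t^{2L}C$ gives such a divisor with
$sK\ge2L-2\delta\ge W-4\delta$. In both cases, Lemma \ref{LemBinomial} applies.
\end{proof}

\subsection{Proof of Theorem \ref{ThmDegree}}

The ``if'' part follows from Theorem \ref{ThmFormula}. Conversely, suppose that the
degree is at most $D$ and that $\mu_1\le\nu_1$. Put $\delta=D+1$ and $N=\nu_1$. By Lemma
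\ref{LemOnePoint} and Proposition \ref{PropGiant}, $N\ge n-3\delta$.

We claim that $\mu_1\ge n-4\delta$. We may assume that $\mu_1<N$. Then
$\Psi_{\mu,\nu}=(1-t^N)\Psi_{\mu,\bar\nu}$, where $\bar\nu$ is $\nu$ without its first
part. The polynomial $\Psi_{\mu,\bar\nu}$ has degree $W=2n-N\in[n,n+3\delta]$. It agrees
with $\Psi_{\mu,\nu}$ modulo $t^N$, so it has no exponent strictly between $\delta$ and
$n-3\delta$. As $n-3\delta>W/2$, its symmetry shows that every exponent is within
$\delta$ of $0$ or $W$. By the second part of Proposition \ref{PropGiant},
$\mu\cup\bar\nu$ has a part of size at least $n-4\delta$. Since
$|\bar\nu|\le3\delta$, this is a part of $\mu$, and the claim is proved.

Lemma \ref{LemExactDegree} now applies. It shows that $\mu_1\ne\nu_1$ and that the
degree is $2n-\mu_1-\nu_1-1$.\qed

\section{From dependence to degree}\label{SectDep}

Fix $d\ge1$. Call a part or a cycle \emph{short} if its length is at most $d$, and
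\emph{long} otherwise. The \emph{mass} of a partition is the sum of its long parts, and
we say that $\lambda$ \emph{occurs} if $c^\lambda_{\mu,\nu}>0$.

Throughout this section, $(\mu,\nu)$ is $d$-dependent and some partition of mass at
least $4d+4$ occurs. Thus $c^\lambda_{\mu,\nu}$ is unchanged if we replace the long
parts of $\lambda$ by other long parts with the same sum, keeping the parity of their
number. We assume that $n$ is large in terms of $d$, and implied constants depend only
on $d$.

\subsection{Bounding the centralisers}

We use the following result of Edmonds, Kulkarni and Stong \cite[Section 4]{EKS}.

\begin{lemma}\label{LemEKS}
Let $\xi,\eta\vdash N$ and $s=\ell(\xi)+\ell(\eta)-N$. If $s\ge1$, then $C_\xi C_\eta$
contains a permutation with exactly $s$ cycles. If $s\le0$, it contains a permutation
with at most two cycles.
\end{lemma}

\begin{lemma}\label{LemThree}
Some partition with at most three parts occurs.
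\end{lemma}

\begin{proof}
By Lemma \ref{LemEKS}, it suffices to rule out $s:=\ell(\mu)+\ell(\nu)-n\ge4$. Suppose
that $s\ge4$.

Let $\alpha\in C_\mu$ and $\beta\in C_\nu$. For a union $O$ of orbits of
$\langle\alpha,\beta\rangle$, let $\omega(O)$ be the total number of cycles of $\alpha$
and $\beta$ on $O$, minus $|O|$. This function is additive, with total $s$. On a single
orbit $O$, the Riemann--Hurwitz inequality says that $\alpha\beta$ has at most
$2-\omega(O)$ cycles. So $\omega(O)\le1$, and if $\omega(O)=1$, then $O$ is a single
cycle of $\alpha\beta$; we call such an orbit a \emph{tree}. There are at least $s$
trees, so every partition that occurs has at least $s$ parts.

Choose $\alpha$ and $\beta$ so that $\alpha\beta$ has the largest possible mass. This
mass is at least $4d+4$, so by $d$-dependence we may assume that $\alpha\beta$ has three
or four long cycles.

Suppose that an orbit $O$ contains a long cycle and has $\omega(O)\le0$. There are at
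least $s-\omega(O)\ge4-\omega(O)$ trees, and at most three of them are long. Adjoin
$1-\omega(O)$ short trees to $O$, obtaining a set with $\omega=1$. By Lemma
\ref{LemEKS}, we can change $\alpha$ and $\beta$ on this set, keeping their cycle types,
so that their product is a single cycle there. This increases the mass, which is
impossible.

So all long cycles are trees. The complement of three of them has $\omega=s-3\ge1$.
Applying Lemma \ref{LemEKS} to this complement, we find that a partition with $s$ parts,
at least three of them long, occurs. Merging three long parts, we see that a partition
with $s-2$ parts occurs. This is a contradiction.
\end{proof}

\begin{lemma}\label{LemSize}
We have $z_\mu,z_\nu\le e^{O(n)}$. Consequently $0\le f\le e^{O(n)}$.
\end{lemma}

\begin{proof}
Let $\lambda^0$ be given by Lemma \ref{LemThree}, let $\xi$ consist of its short parts,
and put $c=c^{\lambda^0}_{\mu,\nu}>0$. Then $|\xi|\le2d$. Put $M=n-4d-2$.

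Let $p>d$ be a prime and $j=\lfloor M/p\rfloor$. We can complete $\xi\cup(p^j)$ to an
admissible partition $\lambda$ by adding one or two long parts. Then
\[ c\,z_\mu=c^\lambda_{\mu,\nu}\,z_\mu=c^\mu_{\lambda,\nu}\,z_\lambda \]
is divisible by $p^jj!$, which has the same $p$-adic valuation as $M!$. This holds for
every prime $p>d$, so
\[ c\,z_\mu\ge M!\prod_{p\le d}p^{-n}\ge n!\,e^{-O(n)}. \]
On the other hand, $c\,|C_{\lambda^0}|\le|C_\mu||C_\nu|$, that is,
$c\,z_\mu z_\nu\le n!\,z_{\lambda^0}\le6n^3\,n!$. Hence $z_\nu\le e^{O(n)}$, and the same
holds for $z_\mu$. Finally, \eqref{EqFrob} and column orthogonality give
$f\le\sum_\theta|G(\theta)|\le\sqrt{z_\mu z_\nu}$.
\end{proof}

\subsection{Bounding the degree}

The \emph{rank} of a partition is the number of its diagonal cells. Let $J_N$ be the
span of the Schur functions of rank greater than $N$. This is an ideal of the ring of
symmetric functions. A ribbon contains at most one diagonal cell, so
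$p_k^\perp J_N\subseteq J_{N-1}$.

\begin{proposition}\label{PropDegree}
The degree of $(\mu,\nu)$ is at most $D=\lfloor n/7000\rfloor$.
\end{proposition}

\begin{proof}
Put $\eps_0=\eps(\mu)\eps(\nu)$ and $N=d+4$. We can write
$f(\lambda)=(1+\eps_0\eps(\lambda))\,g(\xi)$, where $\xi$ consists of the short parts of
$\lambda$; we set $g(\xi)=0$ if $\xi$ comes from no admissible $\lambda$. Newton
interpolation gives $g(\xi)=\sum_\eta b_\eta\binom\xi\eta$, where $\eta$ has only short
parts, $|\eta|\le n$ and $|b_\eta|\le2^{\ell(\eta)}\max g$. Put
\[ f_*(\lambda)=(1+\eps_0\eps(\lambda))\sum_{|\eta|>D}b_\eta\binom\lambda\eta. \]
It suffices to show that $f_*=0$. Let $F_*$ be its Frobenius characteristic. Recall that
$p_k^\perp F_*$ is the characteristic of $\zeta\mapsto f_*(\zeta\cup(k))$.

\smallskip
\emph{Step 1: if $\theta$ has level greater than $D$ and rank at most $N$, then
$\langle F_*,s_\theta\rangle=0$.}
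As in Lemma \ref{LemLevel}, $f-f_*$ involves only characters of level at most $D$. So
$\langle F_*,s_\theta\rangle=G(\theta)/\dim\theta$. The mean of $\binom\cdot\eta$ on
$\Sym n$ is $1/z_\eta$, and $|\chi^\theta|\le\dim\theta$. Therefore
\[ |G(\theta)|\le2(\dim\theta)^2\sum_{|\eta|>D}\frac{|b_\eta|}{z_\eta}
\le2(\dim\theta)^2\,(\max g)\sum_{l>D/d}\frac{(2d)^l}{l!}. \]
Here we used that the sum of $1/z_\eta$, over the $\eta$ with $l$ parts, all short, is
$(1+\frac12+\dots+\frac1d)^l/l!$.

A standard tableau of shape $\theta$ is determined by recording, for each entry, its row
if that is at most $N$ and its column otherwise. So $\dim\theta\le(2N)^n$. With Lemma
\ref{LemSize}, we get
\[ |G(\theta)|\le\exp\Big(O(n)-\frac{n\log n}{7000\,d}\Big)<1. \]
Since $G(\theta)$ is an integer, it is zero.

\smallskip
\emph{Step 2: $F_*\in J_{N-2}$.}
By Step 1, together with \eqref{EqJT} and its dual,
\[ F_*\equiv\sum_{r\le D}(A_rh_{n-r}+B_re_{n-r})\pmod{J_N}, \]
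where $A_r$ and $B_r$ are symmetric functions of degree $r$. Let $0\le i\le D$, and
write $k=n-i=k_1+k_2$ with $k_1,k_2>D\ge d$. The function $f_*$ vanishes on partitions
whose short parts have sum at most $D$. Hence
$p_k^\perp F_*=p_{k_1}^\perp p_{k_2}^\perp F_*=0$.

The operator $p_j^\perp$ is a derivation, with $p_j^\perp h_m=h_{m-j}$ and
$p_j^\perp e_m=(-1)^{j-1}e_{m-j}$. It kills $A_r$ and $B_r$ when $j>D$. So, for both
choices of sign,
\[ \sum_{r\le i}(A_rh_{i-r}\pm B_re_{i-r})\in J_{N-2}. \]
Since $J_{N-2}$ is an ideal, induction on $i$ shows that it contains $A_i$ and $B_i$. It
therefore contains $F_*$.

\smallskip
\emph{Step 3: $f_*=0$.}
Otherwise, choose $\lambda$ of largest mass with $f_*(\lambda)\ne0$, and let $\gamma$
consist of its long parts. As $f_*$ depends only on the sign and the short parts, we may
assume that $\ell(\gamma)\le2$. Then $p_\gamma^\perp F_*$ is nonzero and lies in
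$J_{N-4}=J_d$. By the maximality of the mass, it is a polynomial in $p_1,\dots,p_d$. But
every element of $J_d$ vanishes in $d$ variables, where $p_1,\dots,p_d$ are
algebraically independent. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

The ``if'' part follows from Theorem \ref{ThmFormula}. For the converse, Proposition
\ref{PropDegree} and Theorem \ref{ThmDegree} give $\mu_1=n-a$ and $\nu_1=n-b$, with
$b<a$ and $a+b-1\le D$. Put $k=a$ if $b\ge1$, and $k=a-1$ if $b=0$. We must show that
$k\le d$.

Suppose that $k>d$. By Theorem \ref{ThmFormula}, $\Delta_kZ_{\rho,\tau}$ is a nonzero
polynomial of weighted degree at most $D-k$. Expand it in the basis $\binom\cdot\eta$,
and let $\eta$ be a smallest partition with a nonzero coefficient. Then $|\eta|\le D-k$,
and $Z_{\rho,\tau}$ takes different values at $\eta$ and $\eta\cup(k)$.

Complete each of these to an admissible partition of $n$ by adding one or two parts
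greater than $D$. The two partitions obtained have the same short parts but different
connection coefficients. This contradicts $d$-dependence.\qed

\section{Separation probabilities}\label{SectSep}

Call a symmetric power series in $y_1,y_2,\dots$ \emph{of type $r$} if the coefficient
of $y^I=y_1^{i_1}\cdots y_k^{i_k}$ depends on the composition $I$ only through its size,
its length and $m_1(I),\dots,m_r(I)$. Let $\pi$ be the ring homomorphism on symmetric
functions defined by
\[ \pi(p_s)=1+\sum_j\big((1+y_j)^s-1\big). \]

\begin{lemma}\label{LemType}
If $\theta\vdash n$ has a hook of length $n-a$, then $\pi(s_\theta)$ is of type $a$.
\end{lemma}

\begin{proof}
Put $U=u/(1-u)$ and $V=v/(1+v)$. Then
\[ \sum_{i,j}\pi(h_ie_j)\,u^iv^j=\frac{1+v}{1-u}\prod_l\frac{1+Vy_l}{1-Uy_l}. \]
If $I$ has size $m$ and length $k$, the coefficient of $y^I$ in the product over $l$ is
$(U+V)^kU^{m-k}$. So $\pi(h_ie_j)$ is of type $0$.

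Let $S$ be of type $r$. The coefficient of $y^I$ in $p_s(y)S$ is the sum, over the $l$
with $i_l\ge s$, of the coefficient of $y^I/y_l^s$ in $S$. The terms with $i_l>r+s$ are
all equal, and there are $k-m_1(I)-\dots-m_{r+s}(I)$ of them. Grouping the other terms
by the value of $i_l$, we see that $p_s(y)S$ is of type $r+s$. Now $\pi(p_s)$ is a
linear combination of $1,p_1(y),\dots,p_s(y)$. Hence $\pi(h_ie_jg)$ is of type $a$
whenever $\deg g\le a$.

Finally, $\theta$ has at most $a$ cells outside its first row and first column. Apply
\eqref{EqJT} to the first row of $\theta$, and expand the skew functions by Pieri's
rule. Then apply the dual of \eqref{EqJT} to the first column of each partition that
appears. This writes $s_\theta$ as a linear combination of products $h_ie_jg$ with
$\deg g\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSep}]
By \eqref{EqFrob},
\[ \sigma^I_{\mu,\nu}=\frac1{n!}\sum_\theta\frac{G(\theta)}{\dim\theta}\,
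\langle s_\theta,S_I\rangle, \]
where $S_I$ is the sum of $p_{\mathrm{type}(\sigma)}$ over the $I$-separated
permutations $\sigma$.

Put $H(x)=\sum_rh_rx^r$, and weight each permutation by the power sum of its type. The
permutations of $i$ marked points and any number of further points have exponential
generating function $H^{(i)}(x)$, where $x$ counts the further points. Those in which
every cycle contains a marked point therefore have generating function
$H^{(i)}(x)/H(x)$. An $I$-separated permutation consists of one such permutation for
each of the $k$ subsets, and an arbitrary permutation of the remaining points. So $S_I$
is the part of degree $n$ of
\[ (n-m)!\,H(1)\prod_{j=1}^k\frac{H^{(i_j)}(1)}{H(1)}
=(n-m)!\prod_ji_j!\cdot[y^I]\;H(1)\prod_j\frac{H(1+y_j)}{H(1)}. \]
By the Cauchy identity,
$\langle s_\theta,S_I\rangle=(n-m)!\prod_ji_j!\cdot[y^I]\pi(s_\theta)$. If
$G(\theta)\ne0$, then $\theta$ has a hook of length $n-a$, and Lemma \ref{LemType}
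completes the proof.
\end{proof}

To see that $m_a(I)$ is needed, take $a\ge1$, $n\ge2a+2$, $\mu=(n-a,1^a)$ and
$\nu=(1^n)$. The product is a uniform $(n-a)$-cycle. It is $(n-a,a)$-separated with
positive probability, but it is never $(n-a-1,a+1)$-separated. These two compositions
have the same size and length, and neither has a part smaller than $a$.

\end{document}
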